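\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15.6cm,height=23.4cm,centering]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dnu}{D_\nu}
\newcommand{\Psinu}{\Psi_\nu}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}

\title{Angular Momentum, Graphs, and Heteroclinic Connections for Kirchhoff Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino found smooth, uniformly positive coefficients for which the two-mode Kirchhoff system has a transverse heteroclinic orbit between its simple modes. We give a short proof of their theorem, for the same coefficients, by working directly with the smooth system.

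A modified angular momentum satisfies an equation from which the coefficient is absent. This gives the leading term of the return map without any analysis of refraction. On a suitable section, the invariant manifolds of the two modes then contain graphs with controlled slopes. The connection is the zero of one increasing function of one variable, and transversality is the positivity of its derivative.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Given $\nu>1$ and a smooth positive function $m$ on $[0,\infty)$, consider the two-mode Kirchhoff system
\begin{equation}\label{eq:system}
\begin{cases}
 x''+m(x^2+\nu y^2)x=0,\\
 y''+\nu m(x^2+\nu y^2)y=0.
\end{cases}
\end{equation}
Put $R=(x,y)$, $V=R'$, $\Psinu(R)=x^2+\nu y^2$ and $\Dnu=\diag(1,\nu)$. Then \eqref{eq:system} reads $R''=-m(\Psinu(R))\Dnu R$, and it conserves the energy
\[
 \cH=\frac12|V|^2+\frac12M(\Psinu(R)),
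 \qquad M(s)=\int_0^s m(\sigma)\,d\sigma .
\]
Its simple modes are the periodic motions along the coordinate axes. Hyperbolicity of a periodic orbit is always meant within its three-dimensional energy surface. A heteroclinic orbit from $\Gamma$ to $\Gamma'$ is \emph{transverse} if $W^u(\Gamma)$ and $W^s(\Gamma')$ meet transversally along it inside that surface.

Examples of unstable simple modes appear in \cite{CW,GGunstable}. In \cite{GGroad}, Ghisi and Gobbino showed that a connection between two modes would lead to finite-time blow-up for a forced abstract Kirchhoff equation, and in \cite{GG} they constructed such a connection. Their proof, the only one we know, starts from a billiard with a refracting and a reflecting ellipse. They find a connection for a limit of the collision map by a contraction on sequences. They then continue it three times: to the elliptic billiard, to a smooth potential, and to a positive coefficient.

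Here we prove the same theorem with no billiard and no continuation of orbits. Our starting point is that every solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:identity}
 \boxed{(xy'-\nu x'y)'=(1-\nu)\,x'y',}
\end{equation}
because $xy''=\nu x''y$. The coefficient $m$ has disappeared, however tall its peaks may be.

To state the result, let $B(t)=e^{-1/t}$ for $t>0$ and $B(t)=0$ for $t\le0$, and set
\[
 \chi(z)=\frac{B(z+1)}{B(z+1)+B(1-z)} .
\]
This smooth function equals $0$ for $z\le-1$, equals $1$ for $z\ge1$, and has positive derivative in between.

\begin{theorem}[Transverse connection between the simple modes]\label{thm:main}
There are a number $\eps_0\in(0,1)$ and a positive function $\delta_0$ on $(0,\eps_0)$ for which the following is true. Let $0<\eps<\eps_0$ and $\delta,\eta\in(0,\delta_0(\eps))$. Put
\[
 \nu=1+\eps,\qquad a=\frac12,\qquad b=1,\qquad E=\frac12,
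 \qquad h=\frac12-\frac{\eps^2}{512},
\]
and
\begin{equation}\label{eq:m}
 m(s)=\eta+\frac h\delta\chi'\!\left(\frac{s-a^2}{\delta}\right)
 +\frac{1-h}{\delta}\chi'\!\left(\frac{s-b^2}{\delta}\right).
\end{equation}
Then $m$ is smooth and bounded, and $m\ge\eta$. At energy $\cH=E/2=1/4$, the two axes carry hyperbolic periodic orbits $\Gamma_x$ and $\Gamma_y$ of \eqref{eq:system}. There are transverse heteroclinic orbits from $\Gamma_x$ to $\Gamma_y$ and from $\Gamma_y$ to $\Gamma_x$. Along the first one, for suitable $A_0,B_0>0$,
\begin{equation}\label{eq:decay}
\begin{aligned}
 |y'(t)|^2+\nu|y(t)|^2&\le B_0e^{-A_0|t|},&&t\le0,\\
 |x'(t)|^2+|x(t)|^2&\le B_0e^{-A_0t},&&t\ge0.
\end{aligned}
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{GG}, with one small gain. There $\eta$ must lie below a threshold $\eta_0(\eps,\delta)$, and here that threshold can be taken equal to $\delta_0(\eps)$, independently of $\delta$. As in \cite{GG}, the bounds \eqref{eq:decay} are the input for the blow-up result \cite[Theorem~2.3]{GGroad}.

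\subsection*{How the argument is arranged}
Section~\ref{sec:radial} introduces a radius $r$, an angle $\theta$, and a multiple $p$ of $xy'-\nu x'y$. Section~\ref{sec:limit} follows an orbit through three regions.
\begin{center}
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}lll@{}}
\toprule
Region & Independent variable & Limiting effect on $(\theta,p)$\\
\midrule
Core & $t$ & A half turn and a kick in $p$\\
Outer layer & $t/\delta$ & None\\
Annulus, with the inner layer & $r$ & A drift in $\theta$\\
\bottomrule
\end{tabular}
\end{center}
Section~\ref{sec:crossing} shows that the kick keeps $\theta$ almost constant along the unstable curves, and that the drift carries one of them across the time reversal of the other.

\paragraph{Sources of the ideas.}
The coefficient \eqref{eq:m}, its constants, the limiting kick--drift map and the antipodal reduction are due to Ghisi and Gobbino \cite{GG}. In the outer layer we stretch time as they do; for steep walls in general, see \cite{RRT}. Identity \eqref{eq:identity} is the conservation of angular momentum when $\nu=1$, and it plays the role of Snell's law when $\nu>1$. Using a coordinate as time on an energy surface is a classical reduction \cite[\S45]{Arnold}. Iterating graphs with bounded slope is Hadamard's method \cite[Section~6.2]{KH}. Hyperbolicity produced by a large kick is familiar from the anti-integrable limit \cite{BT}, and heteroclinic orbits of other refraction billiards are constructed in \cite{BDT}.

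\section{The radial system}\label{sec:radial}

\subsection{Speed, regions, and momentum}
All orbits below have energy $1/4$. Let $0<\eps<1$, put
\[
 w=\sqrt{E-h}=\frac{\eps}{16\sqrt2},
\]
and assume $0<\delta<1/8$ and $0<\eta<w^2$. Define $r$, $\theta$ and $p$ by
\[
 x=r\cos\theta,\qquad \sqrt\nu\,y=r\sin\theta,\qquad
 p=\frac2w\,(xy'-\nu x'y).
\]
Then $r^2=\Psinu(R)$, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:pprime}
 p'=-32\sqrt2\,x'y'.
\end{equation}
We use the three radii
\[
 r_0=\sqrt{1/4-\delta},\qquad r_1=\sqrt{1/4+\delta},\qquad r_2=\sqrt{1-\delta}.
\]
The \emph{core} is the region $r\le r_0$, and the \emph{annulus} is $r_0\le r\le r_2$. The speed $v=|V|$ is a decreasing function of $r$, since $v^2=1/2-M(r^2)$. Integrating \eqref{eq:m}, we find
\begin{equation}\label{eq:speed}
\begin{gathered}
 v^2=\tfrac12-\eta r^2\quad\text{on }[0,r_0],\qquad
 v^2=w^2-\eta r^2\quad\text{on }[r_1,r_2],\\
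 w^2-\eta\le v^2\le\tfrac12\quad\text{on }[0,r_2].
\end{gathered}
\end{equation}

The vectors $n=(\cos\theta,\sqrt\nu\sin\theta)$ and $n^\perp=(-\sqrt\nu\sin\theta,\cos\theta)$ are orthogonal, with common length $|n|\ge1$. They satisfy $V\cdot n=r'$ and $V\cdot n^\perp=wp/(2r)$. Hence $V=vU$ and $r'=vc$, where
\begin{equation}\label{eq:U}
 U=(U_1,U_2)=\frac{c\,n+kp\,n^\perp}{|n|^2},\qquad
 c=\pm\sqrt{|n|^2-k^2p^2},\qquad k=\frac{w}{2rv}.
\end{equation}
For $0<r\le r_2$, let $\Sigma_r^\pm$ be the set of states with radius $r$ and $\pm r'>0$. These sections are transverse to the flow. By \eqref{eq:U}, $(\theta,p)$ are smooth coordinates on each of them, and every pair with $k|p|<1$ occurs.

\subsection{The radius as independent variable}
From the definitions,
\[
 r^2\theta'=\sqrt\nu\,(xy'-x'y)=\sqrt\nu\Bigl(\frac{wp}2+\eps x'y\Bigr)
 =rv\bigl(\sqrt\nu\,kp+\eps U_1\sin\theta\bigr).
\]
Divide this equation and \eqref{eq:pprime} by $r'=vc$. On every arc where $r>0$ and $r'\ne0$ we obtain the exact system
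\begin{equation}\label{eq:radial}
 \boxed{
 \frac{d\theta}{dr}=\frac{\sqrt\nu\,kp+\eps U_1\sin\theta}{rc},
 \qquad
 \frac{dp}{dr}=-32\sqrt2\,\frac{v\,U_1U_2}{c}.}
\end{equation}
Denote its right-hand side by $G_\pm(\theta,p;r,\eps,v,k)$, according to the sign of $c$. As a function of six independent variables, $G_\pm$ is smooth on
\begin{equation}\label{eq:domain}
 r>0,\qquad \eps\ge0,\qquad v\ge0,\qquad |kp|<1 .
\end{equation}
The coefficient enters \eqref{eq:radial} only through the values of $v(r)$ and $k(r)$, and not through their derivatives.

\section{The kick--drift limit of the smooth flow}\label{sec:limit}

Let $S_\rho$ be the compact cylinder $\{\theta\in\mathbb R/2\pi\mathbb Z,\ |p|\le\rho\}$. When a map is close to an explicit one, its angular component is lifted accordingly. We need two standard facts about ordinary differential equations.
\begin{itemize}
\item[(A)] Let an equation, a hypersurface, and an initial datum on that hypersurface depend smoothly on parameters. Suppose that, for a compact set of parameters, the solution leaves the hypersurface transversally and has a transverse first return. Then the first return time exists and is smooth near that set.
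\item[(B)] Consider equations $dZ/dr=G(r,Z)$ on a bounded interval. Suppose that the right-hand sides converge in $C^1$ with respect to $Z$, uniformly in $r$, near a compact family of solutions of a smooth limit equation. Then the solution maps converge in $C^1$, uniformly in the endpoints. If the right-hand sides are only bounded in $C^1$ with respect to $Z$, near a compact set of data, and the length of the interval tends to zero, then the solution maps tend to the identity in $C^1$.
\end{itemize}
The first is the implicit function theorem. The second is Gronwall's inequality, applied to the equation and to its linearization.

\subsection{The core crossing}

\begin{lemma}[The kick]\label{lem:kick}
For small $\eps,\delta,\eta$, the passage through the core defines a map $\cK$ from $S_1\subset\Sigma_{r_0}^-$ to $\Sigma_{r_0}^+$. As $(\eps,\delta,\eta)\to0$,
\[
 \cK(\theta,p)\longrightarrow(\theta+\pi,\ p-16\sin2\theta)
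 \qquad\text{in }C^1(S_1).
\]
\end{lemma}

\begin{proof}
In the core the equation is $R''=-\eta\Dnu R$. By \eqref{eq:speed} and \eqref{eq:U}, the initial state is a smooth function of $(\theta,p,\eps,\delta,\eta)$, also near $\eps=\delta=\eta=0$. At these values $k=0$, and for every $p$ the solution is
\[
 R(t)=\Bigl(\frac12-\frac t{\sqrt2}\Bigr)(\cos\theta,\sin\theta).
\]
It leaves the core transversally at time $\sqrt2$, with angle $\theta+\pi$. By (A), the exit time $T$ and the exit angle are smooth in all five variables. So is the exit momentum, which by \eqref{eq:pprime} equals
\[
 p-32\sqrt2\int_0^Tx'y'\,dt .
\]
At $\eps=\delta=\eta=0$ we have $T=\sqrt2$ and $x'y'=\frac14\sin2\theta$, so this expression is $p-16\sin2\theta$.
\end{proof}

\subsection{The outer turn}

\begin{lemma}[The turn has no limiting effect]\label{lem:turn}
Fix $\eps\in(0,1)$. For small $\delta,\eta$, the motion in $r\ge r_2$ defines a map $\cT$ from $S_1\subset\Sigma_{r_2}^+$ to $\Sigma_{r_2}^-$. As $(\delta,\eta)\to0$, it tends to the identity in $C^1(S_1)$.
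\end{lemma}

\begin{proof}
By \eqref{eq:speed} and \eqref{eq:U}, the initial state $(R_0,V_0)$ is smooth in $(\theta,p,\delta,\eta)$, also near $\delta=\eta=0$, where $v=w$ and $k=1/2$. Write $R(t)=R_0+\delta\xi(\tau)$ with $\tau=t/\delta$, and put
\[
 N=\Dnu R_0,\qquad
 z=\frac{r^2-1}{\delta}=-1+2N\cdot\xi+\delta\Psinu(\xi).
\]
With dots for $\tau$-derivatives, as long as $z\ge-1$ we have
\[
 \ddot\xi=-\bigl[(1-h)\chi'(z)+\delta\eta\bigr](N+\delta\Dnu\xi),
 \qquad \xi(0)=0,\quad \dot\xi(0)=V_0 .
\]
This problem is also smooth near $\delta=\eta=0$. At these values it gives $\dot z(0)=2N\cdot V_0>0$ and
\[
 \ddot z=-2(1-h)|N|^2\chi'(z),\qquad
 |\dot\xi|^2+(1-h)\chi(z)=w^2<1-h .
\]
Thus $z$ is concave and $\sup z<1$. If $\dot z$ never became negative, $z$ would tend to a point of $(-1,1)$ and $\ddot z$ to a negative limit, a contradiction. By concavity, $z$ therefore comes back to $-1$ with $\dot z<0$.

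By (A), the return time $T$ is smooth in $(\theta,p,\delta,\eta)$. The exit position and, by \eqref{eq:pprime}, the exit momentum are
\[
 R_0+\delta\xi(T)
 \qquad\text{and}\qquad
 p-32\sqrt2\,\delta\int_0^T\dot\xi_1\dot\xi_2\,d\tau .
\]
Each differs from its initial value by $\delta$ times a smooth function.
\end{proof}

We can now define the function $\delta_0$ of Theorem~\ref{thm:main}. For each $\eps\in(0,1)$, choose $0<\delta_0(\eps)\le\eps w^2$ such that $\cT$ is defined and
\begin{equation}\label{eq:delta0}
 \|\cT-\mathrm{id}\|_{C^1(S_1)}\le\eps
 \qquad\text{whenever }\delta,\eta\in(0,\delta_0(\eps)).
\end{equation}
From here on $\delta$ and $\eta$ lie in this interval. Every limit is taken as $\eps\to0$ and is uniform in $\delta$ and $\eta$.

\subsection{The annular crossing}
For $|p|\le1$ set
\begin{equation}\label{eq:g}
 g(p)=2\int_{1/2}^1\frac{p\,dr}{r\sqrt{4r^2-p^2}}
     =2\arcsin p-2\arcsin\frac p2 .
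\end{equation}

\begin{lemma}[The drift]\label{lem:drift}
Let $0<\rho<1$. For small $\eps$, the motion outside the core defines a map $\cD$ from $S_\rho\subset\Sigma_{r_0}^+$ to $\Sigma_{r_0}^-$, and
\[
 \cD(\theta,p)\longrightarrow(\theta+g(p),\ p)
 \qquad\text{in }C^1(S_\rho).
\]
\end{lemma}

\begin{proof}
Fix $\rho'\in(\rho,1)$. Since $\eta<\eps w^2$, \eqref{eq:speed} gives
\[
 0<k(r)\le\frac1{2r_0\sqrt{1-\eps}}=1+o(1)
 \qquad\text{on }[r_0,r_2].
\]
For $(\theta,p)\in S_{\rho'}$ and small $\eps$, the arguments of $G_\pm$ thus stay in a fixed compact subset of \eqref{eq:domain}. Hence the right-hand side of \eqref{eq:radial} is uniformly bounded in $C^1(S_{\rho'})$. By (B), the solution maps across the shrinking interval $[r_0,r_1]$ tend to the identity in $C^1(S_\rho)$.

On $[r_1,r_2]$, \eqref{eq:speed} gives $v\to0$ and $k\to1/(2r)$ uniformly. So \eqref{eq:radial} converges in $C^1(S_{\rho'})$, uniformly in $r$, to
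\[
 \frac{d\theta}{dr}=\pm\frac{p}{r\sqrt{4r^2-p^2}},\qquad
 \frac{dp}{dr}=0 .
\]
Solutions of this system that start in $S_\rho$ remain there, and $[r_1,r_2]$ tends to $[1/2,1]$. By (B), the solution map of $G_+$ from $r_0$ to $r_2$ and that of $G_-$ from $r_2$ to $r_0$ both tend to $(\theta+g(p)/2,p)$ in $C^1(S_\rho)$. For each small $\eps$, the radial speed $v|c|$ is bounded away from zero along these solutions. They therefore describe orbits of \eqref{eq:system} that cross the annulus in finite time.

This holds for every $\rho<1$, so we may compose the outward crossing, the map $\cT$, and the inward crossing. The conclusion follows from \eqref{eq:delta0}.
\end{proof}

\section{A transverse crossing of two graphs}\label{sec:crossing}

\subsection{The return map and the axial modes}
Since $g'(p)=2(1-p^2)^{-1/2}-(1-p^2/4)^{-1/2}$, we have
\begin{equation}\label{eq:gbounds}
 g'(0)=1,\qquad g'\ge1\ \text{ on }(-1,1),\qquad
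 g'\le2\ \text{ on }\bigl[-\tfrac1{10},\tfrac1{10}\bigr].
\end{equation}
Also $g(0)=0$ and $g(1)=2\pi/3>2$. Fix the number $\rho\in(1/10,1)$ with $g(\rho)=2$, and write $\Sigma^\pm=\Sigma^\pm_{r_0}$.

The symmetry $(R,V)\mapsto(-R,-V)$ commutes with the flow, shifts $\theta$ by $\pi$, and preserves $p$. Let $F=\cK\circ\cD-(\pi,0)$ be the first return to $\Sigma^+$ followed by this symmetry. By Lemmas~\ref{lem:kick} and~\ref{lem:drift},
\begin{equation}\label{eq:F0}
 F\longrightarrow F_0\ \text{ in }C^1(S_\rho),\qquad
 F_0(\theta,p)=\bigl(\theta+g(p),\ p-16\sin(2\theta+2g(p))\bigr).
\end{equation}

Because $m\ge\eta>0$, each axis carries exactly one periodic orbit of energy $1/4$. It meets $\Sigma^+$ alternately at $(\theta_*,0)$ and $(\theta_*+\pi,0)$, where $\theta_*=0$ for $\Gamma_x$ and $\theta_*=\pi/2$ for $\Gamma_y$. Thus $(\theta_*,0)$ is a fixed point of $F$, and $F^2$ is the Poincar\'e map of the orbit. The symmetry preserves each of the two orbits, so $F$ preserves their unstable manifolds.

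\subsection{Growing the unstable curves}

\begin{lemma}[Long unstable graphs]\label{lem:graphs}
For small $\eps$, the orbits $\Gamma_x$ and $\Gamma_y$ are hyperbolic. Their unstable manifolds contain $C^1$ curves $\theta=u_x(p)$ and $\theta=u_y(p)$ in $\Sigma^+$, defined for $|p|\le1$, with
\[
 u_x(0)=0,\qquad u_y(0)=\frac\pi2,\qquad |u_x'|,\,|u_y'|\le\frac1{10}.
\]
\end{lemma}

\begin{proof}
We have
\[
 DF_0=\begin{pmatrix}1&g'(p)\\-\sigma&1-\sigma g'(p)\end{pmatrix},
 \qquad \sigma=32\cos(2\theta+2g(p)).
\]
At $(\theta_*,0)$ the determinant is $1$ and the trace is $-30$ or $34$. The eigenvalues are $\lambda$ and $1/\lambda$ with $|\lambda|>29$, and $(1/(\lambda-1),1)$ is an eigenvector for $\lambda$. By \eqref{eq:F0}, for small $\eps$ the point $(\theta_*,0)$ is a saddle of $F$, with an expanding eigenvector $(s,1)$ such that $|s|<1/10$. This proves hyperbolicity.

By an \emph{$\ell$-graph} we mean a $C^1$ curve $\theta=u(p)$, $|p|\le\ell$, with $u(0)=\theta_*$ and $|u'|\le1/10$. The local unstable curve is tangent to the expanding eigenvector, so it contains a $10^{-j}$-graph for some integer $j\ge1$. It suffices to show that, for $\ell\le1/10$, the image of an $\ell$-graph under $F$ contains a $10\ell$-graph. Indeed, $j$ iterations then produce a $1$-graph.

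Such an $\ell$-graph lies in the square $|\theta-\theta_*|\le1/10$, $|p|\le1/10$. In this square \eqref{eq:gbounds} gives $|2\theta+2g(p)-2\theta_*|\le3/5<\pi/3$, and hence $|\sigma|\ge16$. If $|s|\le1/10$, the image $(\alpha,\beta)$ of the vector $(s,1)$ under $DF_0$ satisfies
\[
 \alpha=s+g'(p)\ge\frac9{10},\qquad
 |\beta|=|1-\sigma\alpha|\ge14\alpha\ge12\max\{1,\alpha\}.
\]
By \eqref{eq:F0}, for small $\eps$ the image $(\alpha,\beta)$ of the same vector under $DF$ satisfies
\[
 |\beta|\ge10\max\{1,|\alpha|\}
\]
throughout the square. Along the $\ell$-graph, the second component of $F$ therefore vanishes at $p=0$ and has derivative of modulus at least $10$. So the image is a graph over an interval containing $[-10\ell,10\ell]$, and its slope satisfies $|\alpha/\beta|\le1/10$.
\end{proof}

\subsection{One scalar equation}

\begin{proposition}[The connection]\label{prop:connection}
For small $\eps$, there is a transverse heteroclinic orbit from $\Gamma_x$ to $\Gamma_y$.
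\end{proposition}

\begin{proof}
The reversal $(R,V)\mapsto(R,-V)$ takes $W^u(\Gamma_y)$ to $W^s(\Gamma_y)$, and it takes $(\theta,p)\in\Sigma^+$ to $(\theta,-p)\in\Sigma^-$. Hence $W^s(\Gamma_y)\cap\Sigma^-$ contains the curve
\begin{equation}\label{eq:stablecurve}
 \theta=u_y(-p),\qquad |p|\le1 .
\end{equation}
On the other hand, $W^u(\Gamma_x)\cap\Sigma^-$ contains the curve
\begin{equation}\label{eq:unstablecurve}
 (\Theta(p),P(p))=\cD(u_x(p),p),\qquad 0\le p\le\rho .
\end{equation}
By Lemma~\ref{lem:drift} and the bound on $u_x'$, we have $\Theta=u_x+g+o(1)$ and $P=p+o(1)$ in $C^1([0,\rho])$. In particular $|P|<1$, and we may define
\[
 \Phi(p)=\Theta(p)-u_y(-P(p)).
\]
Lemma~\ref{lem:graphs}, together with $g(\rho)=2$ and $g'\ge1$, gives
\[
 \Phi(0)=-\frac\pi2+o(1),\qquad
 \Phi(\rho)\ge2-\frac\pi2-\frac15-o(1),\qquad
 \Phi'\ge1-\frac15-o(1).
\]
Since $\pi/2<9/5$, for small $\eps$ the function $\Phi$ has a simple zero in $(0,\rho)$. This says that \eqref{eq:stablecurve} and \eqref{eq:unstablecurve} cross with independent tangents. Both invariant manifolds also contain the direction of the flow, which is transverse to $\Sigma^-$. They are therefore transverse in the energy surface at the crossing point, and so along its whole orbit.
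\end{proof}

\subsection{Decay and the reverse connection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ as in \eqref{eq:delta0}, and choose $\eps_0$ so that Lemma~\ref{lem:graphs} and Proposition~\ref{prop:connection} hold for $\eps<\eps_0$. The assertions about $m$ hold because $0<h<1$ and $\chi'$ is smooth, nonnegative and compactly supported. Hyperbolicity and the first connection have been proved. The reversal $(R,V)\mapsto(R,-V)$ preserves both modes and exchanges their stable and unstable manifolds, so it gives the second transverse connection.

By the stable manifold theorem for periodic orbits, the distance in phase space from the first connection to $\Gamma_x$ decays exponentially as $t\to-\infty$, and its distance to $\Gamma_y$ decays exponentially as $t\to+\infty$. Since $y=y'=0$ on $\Gamma_x$ and $x=x'=0$ on $\Gamma_y$, this gives \eqref{eq:decay}.
\end{proof}

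\section{What the proof needs and what it avoids}\label{sec:scope}

Besides (A) and (B), the only external result is the stable manifold theorem for a single smooth flow \cite[Chapter~12]{Teschl}, in the following form. Suppose that the Poincar\'e map of a periodic orbit in a three-dimensional manifold has a saddle fixed point. Then the stable and unstable manifolds of the orbit are smooth immersed invariant surfaces. Their local pieces meet the section in arcs tangent to the corresponding eigenvectors. Solutions on them approach the orbit exponentially, in forward and backward time respectively. We never use the dependence of these manifolds on the system, and no statement of \cite{GG} is assumed.

Equations \eqref{eq:pprime} and \eqref{eq:radial} replace the step model, the expansion of the elliptic chord and the analysis of the transmitting layers in \cite{GG}. The inner peak of $m$ only requires solving a bounded equation over a short interval, and its shape plays no role. The slope bound of Lemma~\ref{lem:graphs} and the function $\Phi$ replace the inversion of the drift, the contraction on sequences with its tail estimates, the study of bounded variational sequences, and the three continuations. As in \cite{GG}, no numerical value is obtained for $\eps_0$ or $\delta_0$.

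\end{document}
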